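\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.7cm,vmargin=3.1cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gabor frame sets of tapered box windows:\\ irrational densities and hyperbolic slits}
\author{Claude}
\date{Autonomous unpublished manuscript}
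\maketitle

\begin{abstract}
We solve the frame set problem at all irrational densities for the Hann, Hamming, Blackman, sine, Welch, Kaiser and Slepian windows and for the standard bump function. Normalized to have support $[0,1]$, each of them generates a Gabor frame whenever $a<1$ and $ab<1$ is irrational, except, for the first four, on explicit lines $b\in\N$. The same holds, with no exceptional lines, for every non-constant polynomial without zeros in $(0,1)$. For the non-trigonometric windows, all remaining obstructions lie on a locally finite family of rational hyperbolas. For the Hann and sine windows we determine the frame set up to a countable set of points, outside the hyperbolas $ab=p/(p+1)$. On all other hyperbolas, Gr\"ochenig's point obstructions for the Hann window therefore do not grow into slits, in contrast to Lemvig's result for B-splines.
\end{abstract}

\section{Introduction}

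Given a window $g\in L^2(\R)$ and $a,b>0$, write
\[
\cG(g,a,b)=\{e^{2\pi i bm\,\cdot}\,g(\cdot-ak): k,m\in\Z\}.
\]
This Gabor system is a \emph{frame} if $\sum_{\gamma\in\cG(g,a,b)}|\langle f,\gamma\rangle|^2$ is bounded above and below by positive multiples of $\|f\|^2$ on $L^2(\R)$. The pairs $(a,b)$ for which this happens form the \emph{frame set} $\cF(g)$, see \cite{Mystery}. We consider windows with support $[0,1]$, for which the region of interest is
\[
\Omega=\{(a,b)\in\R_+^2: a<1,\ ab<1\}.
\]

The frame set is now known for totally positive windows \cite{TP} and for the first Hermite function \cite{FP}, and every polynomial multiple of a Gaussian gives frames at all irrational $ab<1$ \cite{LemvigPG}. Much less is known for compactly supported windows, including the standard windows of signal processing \cite{Harris}; some frame regions are given in \cite{CKK}. The box $N_1=\chi_{[0,1]}$ has a very complicated frame set, the Janssen tie \cite{Janssen}, which was determined by Dai and Sun \cite{DS}. It has obstructions in $\Omega$ at both rational and irrational densities.

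For the B-splines $N_n$, $n\ge2$, Gr\"ochenig \cite{Mystery} conjectured that the lines $b=2,3,\dots$ are the only obstructions besides those from density and support. Lemvig and Nielsen \cite{LN} disproved this by finding \emph{slits}, that is, arcs of rational hyperbolas outside the frame set. Gr\"ochenig \cite{GrPU} found point obstructions shared by all windows in the Feichtinger algebra with the partition of unity property, and Lemvig \cite{LemvigSlits} extended these points to slits for B-splines. The frame set of $N_2$ along the hyperbolas $ab=1/q$ is described in \cite{HL,SF}.

These results raise two questions. Do the irrational obstructions of the box persist when the box is tapered? And are slits a general feature of compactly supported partitions of unity? We study both for the following class. Let $\HH$ be the open upper half-plane.

\begin{definition}\label{def:taper}
Let $G$ be meromorphic on a domain containing $\HH\cup(0,1)$, and bounded and zero-free on $(0,1)$. Let $\sigma\in\C$ with $|\operatorname{Im}\sigma|\le2\pi$. We call $g=G\chi_{(0,1)}$ a \emph{tapered box of type $\sigma$} if there are $s_\nu\in\HH$ and non-zero complex numbers $\eps_\nu\to0$ such that
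\begin{equation}\label{eq:type}
\eps_\nu^{-1}\,(G'/G)'(s_\nu+t)\longrightarrow e^{\sigma t}\qquad\text{uniformly for } t\in[0,1].
\end{equation}
\end{definition}

The window need not be continuous at $0$ and $1$. The box itself is excluded, since $G'/G=0$. The following examples are verified in Section~\ref{sec:prop}.

\begin{center}
\begin{tabular}{llc}
window & $G(t)$ & type\\ \hline
polynomial & non-constant, no zeros in $(0,1)$ & $0$\\
Welch and its relatives & $t^\alpha(1-t)^\beta$, \ $\alpha,\beta>0$ & $0$\\
standard bump & $\exp(-1/(t(1-t)))$ & $0$\\
Kaiser & $I_0(2\beta\sqrt{t(1-t)})$, \ $\beta>0$ & $0$\\
Slepian & prolate spheroidal function of order zero & $0$\\
sine powers & $\sin^\alpha(\pi t)$, \ $\alpha>0$ \ (Hann: $\alpha=2$) & $2\pi i$\\
Hamming & $0.54-0.46\cos2\pi t$ & $2\pi i$\\
Blackman & $0.42-0.5\cos2\pi t+0.08\cos4\pi t$ & $2\pi i$
\end{tabular}
\end{center}

Our main result shows that the picture conjectured by Gr\"ochenig for B-splines is correct for these windows at every irrational density.

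\begin{theorem}\label{thm:irr}
Let $g$ be a tapered box of type $\sigma$, and let $(a,b)\in\Omega$ with $ab\notin\Q$.
\begin{enumerate}[label=(\roman*)]
\item If $b\notin\{2,3,\dots\}$, or if $\sigma\ne\pm2\pi i$, then $\cG(g,a,b)$ is a frame.
\item Suppose that $G(t)=\sum_l\gamma_le^{2\pi ilt}$ is a trigonometric polynomial and $b\in\{2,3,\dots\}$. Then $\cG(g,a,b)$ is a frame if and only if $\{l:\gamma_l\neq0\}$ meets every residue class modulo $b$.
\end{enumerate}
\end{theorem}

Modulating a window does not change its frame set. Hence the only irrational obstructions in $\Omega$ are the integer lines $b\ge3$ for the sine window, $b\ge4$ for the Hann and Hamming windows, and $b\ge6$ for the Blackman window. Windows of type $0$ have none. For them we can also exclude most rational densities.

\begin{theorem}\label{thm:locfin}
Let $g$ be a tapered box of type $0$, and let $E\subset\Omega$ be compact. Then $E\setminus\cF(g)$ is contained in finitely many hyperbolas $ab=p/q$ with $p,q\in\N$.
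\end{theorem}

The third result concerns slits. Let $S_n(t)=\sin^n(\pi t)\chi_{[0,1]}(t)$, so that $S_1$ is the sine window and $S_2$ is the Hann window.

\begin{theorem}\label{thm:slits}
Let $n$ be $1$ or a prime power. Let $(a,b)\in\Omega$ with $ab=p/q$, $\gcd(p,q)=1$ and $q-p\ge2$. If $e^{\pi ia}$ is transcendental, then $\cG(S_n,a,b)$ is a frame.
\end{theorem}

\begin{corollary}\label{cor:hann}
Let $n$ be $1$ or a prime power, and let $D$ be the countable set of $(a,b)\in\R_+^2$ for which $ab$ is rational and $e^{\pi ia}$ is algebraic. If $(a,b)\notin D$ and $ab\notin\{\frac12,\frac23,\frac34,\dots\}$, then
\[
(a,b)\in\cF(S_n)\iff a<1,\quad ab<1\quad\text{and}\quad b\notin\{n+2,n+3,\dots\}.
\]
\end{corollary}

An infinite exceptional set is unavoidable. The integer translates of $S_2(\cdot/2)$ sum to one, so by \cite{GrPU}, in the parametrization of \cite{LemvigSlits}, the points
\[
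\Bigl(\frac1{2\mu},\,2\mu-\frac{2k}{r}\Bigr),\qquad \mu,k,r\in\N,\quad r\ge2,\quad k\le\mu-2,\quad\gcd(k,r\mu)=1,
\]
lie outside $\cF(S_2)$. Here $q-p=k$. Theorem~\ref{thm:slits} shows that none of these points with $k\ge2$ lies on a slit.

The closest earlier result is due to Belov and Kulikov \cite{BK}. They obtain the frame property at all irrational densities for certain random windows, and for windows $G\chi_{(0,1)}$ where $G$ has only isolated singularities and some horizontal line contains exactly one essential singularity. No window in the table satisfies this hypothesis. We take from \cite{BK} the reduction to one finite block of the Ron--Shen matrix and the idea of continuing its minors analytically. Instead of approaching a singularity, we move to a region where the window is a small perturbation of the box, and we show that the first-order term of the perturbation removes the kernel. The chains that describe the kernel for the box are a matrix version of the dynamics in \cite{Janssen,DS}. Theorem~\ref{thm:slits} uses a different degeneration, obtained from non-archimedean absolute values.

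Section~\ref{sec:prop} collects the facts about Ron--Shen matrices that we need. The three theorems are proved in Sections~\ref{sec:irr}, \ref{sec:locfin} and~\ref{sec:slits}. General background can be found in \cite{GrBook}.

\section{Properties of the Ron--Shen matrices}\label{sec:prop}

We first check the table, taking $s_\nu=i\nu$ throughout. In the first three rows $(G'/G)'$ is a non-zero rational function that vanishes at infinity, so \eqref{eq:type} holds with $\sigma=0$.

Suppose next that $G(t)=Ce^{\lambda t}t^\kappa(1+o(1))$, with $C\kappa\neq0$, as $t\to\infty$ in a sector around the positive imaginary axis. Cauchy's estimates give $(G'/G)'(t)\sim-\kappa t^{-2}$ in a smaller sector, and again $\sigma=0$. The Kaiser window has this form with $\kappa=-1/2$, since $I_0(w)\sim e^w/\sqrt{2\pi w}$. The Slepian window is $\psi(2t-1)$, where $\psi$ has no zeros in $[-1,1]$ and $\psi(s)$ is a multiple of $\int_{-1}^1e^{icsu}\psi(u)\,du$ for some $c>0$. Integration by parts gives $\kappa=-1$.

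In the last three rows $G(t)=e^{\lambda t}F(e^{2\pi it})$, with $F$ holomorphic near $0$ and $F(0)F'(0)\neq0$. This gives $\sigma=2\pi i$.

\medskip
Now let $g$ be a tapered box and $(a,b)\in\Omega$. Put $h=1/b$, so that $a<h$. For $x\in\R$ let
\[
t_{jk}=x+ja-kh,\qquad A(x)=[g(t_{jk})]_{j,k\in\Z}.
\]
By the Ron--Shen criterion \cite{RS}, \cite[Proposition~6.3.4]{GrBook}, $\cG(g,a,b)$ is a frame if and only if $A(x)$ is bounded above and below on $\ell^2(\Z)$, uniformly for almost every $x$. The upper bound always holds for our windows.

We call $x$ \emph{regular} if no $t_{jk}$ equals $0$ or $1$. The \emph{pattern} of $x$ is the family of integer intervals
\[
I_j=\{k:0\le t_{jk}<1\}=(l_j,r_j],\qquad j\in\Z.
\]
For regular $x$, the set $I_j$ is the support of row $j$. When $j$ increases by one, $l_j$ and $r_j$ each increase by $0$ or $1$. For a non-empty interval $J\subset\Z$ we put $K_J=\bigcup_{j\in J}I_j$.

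We say that $(a,b)$ has an \emph{anchor} if, for some regular $x$ and some finite interval $J$ of non-zero rows, the block of $A(x)$ with rows $J$ and columns $K_J$ is injective. The next lemma is essentially contained in \cite{BK}. We include a proof because we need to vary $(a,b)$.

\begin{lemma}\label{lem:anchor}
If $(a_0,b_0)\in\Omega$ has an anchor, then every $(a,b)$ in a neighbourhood of $(a_0,b_0)$ belongs to $\cF(g)$, except possibly those with $ab=a_0b_0\in\Q$.
\end{lemma}

\begin{proof}
Let $J$ and $K=K_J$ be the rows and columns of the anchor. By continuity there are an open interval $X$, a neighbourhood $U\subset\Omega$ of $(a_0,b_0)$ and a constant $C$ with the following property. For $x\in X$ and $(a,b)\in U$, the sets $I_j$, $j\in J$, are unchanged and
\[
\max_{k\in K}|c_k|\le C\max_{j\in J}|(A(x)c)_j|\qquad\text{for all sequences } c.
\]
The group $a\Z+h\Z$ is dense if $ab\notin\Q$, and it equals $(h/q)\Z$ if $ab=p/q$ in lowest terms. After shrinking $U$, we may assume that it meets every translate of $X$, unless $ab=a_0b_0\in\Q$.

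Fix a non-exceptional $(a,b)\in U$. By compactness of $\R/a\Z$, there is $M$ such that, for every $x$, any $M$ consecutive integers contain a $k'$ with $t_{j'k'}\in X$ for some $j'$. The rows $J+j'$ then control $c$ on $K+k'$.

Choose $\delta>0$ with $a+2\delta<\min(1,h)$. For $k>k'+\max K$, take $j$ with $\delta\le t_{jk}<\delta+a$. Then $r_j=k$, and $|g(t_{jk})|\ge\min_{[\delta,1-\delta]}|G|>0$. Row $j$ comes after the rows $J+j'$, so its other columns lie in $[k'+\min K,k)$. We can therefore estimate $c_k$ by $(A(x)c)_j$ and these earlier entries. Every column is reached in at most $M$ such steps, which gives
\[
|c_k|\le C'\sum_{j:\,|t_{jk}|\le R}|(A(x)c)_j|
\]
with $C'$ and $R$ independent of $x$ and $k$. Squaring and summing over $k$ proves the lower bound.
\end{proof}

If $b<2$, there is always an anchor: for regular $x\in(0,1)\cap(1-h,h)$, row $0$ has exactly one non-zero entry. In the rest of this section we assume $b\ge2$. Each $I_j$ then has at least two elements, and extending $J$ by one row adds at most one column to $K_J$. This gives a \emph{unique continuation} property, which we use repeatedly. If a system
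\begin{equation}\label{eq:system}
\sum_{k\in I_j}M_{jk}v_k=0,\qquad j\in J,
\end{equation}
has invertible coefficients, then a solution $(v_k)_{k\in K_J}$ is determined by its values on any one $I_j$, $j\in J$.

Put $\varphi(t)=t^2$ if $\sigma=0$, and $\varphi(t)=e^{\sigma t}$ otherwise.

\begin{lemma}\label{lem:degenerate}
Suppose that $(a,b)$ has no anchor, and let $x$ be regular. There are non-zero $\eps_\nu\to0$ and zero-free functions $g_\nu=1+\eps_\nu\varphi+o(\eps_\nu)$ on $[0,1]$, with a uniform error term, such that
\begin{equation}\label{eq:gnu}
\sum_{k\in I_j}g_\nu(t_{jk})c_k=0,\qquad j\in J,
\end{equation}
has a non-zero solution on $K_J$ for every $\nu$ and every finite interval $J$.
\end{lemma}

\begin{proof}
Consider the matrix $[G(s+t_{jk})\chi_{I_j}(k)]$ with rows $J$ and columns $K_J$. It is not injective when $s$ is real and small and $x+s$ is regular. Its minors of order $|K_J|$, if there are any, are meromorphic on the union of $\HH$ and a disc around $0$, so they vanish identically. Integrating \eqref{eq:type} twice and multiplying $\eps_\nu$ by a constant, we obtain, for large $\nu$,
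\[
G(s_\nu+t)=C_\nu e^{\zeta_\nu t}g_\nu(t),\qquad t\in[0,1],
\]
with $C_\nu\neq0$ and $g_\nu$ as stated. Take $s=s_\nu$. The factors $C_\nu e^{\zeta_\nu t_{jk}}$ only rescale rows and columns.
\end{proof}

The limit of \eqref{eq:gnu} is the \emph{box system}
\begin{equation}\label{eq:box}
\sum_{k\in I_j}c_k=0.
\end{equation}
To describe its solutions, let \emph{gap $j$} denote the pair of rows $j,j+1$. The gap \emph{opens} column $k$ if $k\in I_{j+1}\setminus I_j$, and it \emph{closes} column $k$ if $k\in I_j\setminus I_{j+1}$. A gap opens at most one column and closes at most one. Each column is opened by exactly one gap and closed by exactly one later gap, which we call the \emph{successor} of the former.

The successor relation divides the gaps and columns into \emph{chains}. A chain begins at a gap that closes nothing and ends at a gap that opens nothing, if it contains such gaps. Subtracting consecutive rows of \eqref{eq:box} shows that a solution is constant along each chain, and that it vanishes on every chain with a beginning or an end.

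\section{Proof of Theorem~\ref{thm:irr}}\label{sec:irr}

In this section $ab\notin\Q$ and $b\ge2$. Besides the pattern of $x$ we use its left limit, the pattern of $x-$, which is given by $I_j=\{k:0<t_{jk}\le1\}$. By irrationality, at most one $t_{jk}$ equals $0$ and at most one equals $1$. The two patterns therefore differ in at most two entries.

Let $M_{jk}$, $j,k\in\Z$, be invertible complex matrices of a fixed size that do not depend on $x$. For a pattern $\pi$, let $V_J(\pi)$ be the solution space of \eqref{eq:system}, and put $V(\pi)=V_\Z(\pi)$. We call $\{(j,k):j\in J,\ k\in I_j\}$ the \emph{shape} of the system.

\begin{lemma}\label{lem:stable}
Assume that, for finite $J$, the dimension of $V_J(\pi)$ depends only on the shape up to translations of $\Z^2$.
\begin{enumerate}[label=(\roman*)]
\item There is $M$ such that the restriction map $V(\pi)\to V_J(\pi)$ is bijective for every pattern $\pi$ and every finite interval $J$ with $|J|\ge M$.
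\item For every $x$ there is a bijection $V(x-)\to V(x)$, $v^-\mapsto v^+$, such that $v^+_k=v^-_k$ for all sufficiently negative $k$. If $v^+\neq v^-$ and $k$ is the least index at which they differ, then the row $j$ with $0<t_{jk}\le a$ has $t_{jk'}=1$ for some $k'$.
\item Suppose that, for every $x$, corresponding $v^-$ and $v^+$ have the same sequence of first coordinates. Then the space of these sequences is independent of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Restriction maps are injective by unique continuation. Choose a finite shape whose solution space has the least possible dimension. This shape occurs for all $x$ in an open interval. The rotation by $a$ on $\R/h\Z$ is minimal, so there is $M$ such that any $M$ consecutive rows of any pattern contain a translate of the shape. All $V_J(\pi)$ with $M\le|J|<\infty$ thus have the same dimension, and the restriction maps between them are bijective. This proves (i).

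(ii) Apply (i) to a long interval $J$ that precedes the rows in which the two patterns differ. Unique continuation gives the agreement for very negative $k$. The row $j$ with $0<t_{jk}\le a$ has last column $k$ in both patterns, and none of its arguments $t_{jk'}$ is $0$. If none of them were $1$, the row would be common to both patterns, and we would get $M_{jk}(v_k^+-v_k^-)=0$.

(iii) Fix a finite set of columns and a compact range of $x$. By (i), the restriction of $V(x)$ to these columns depends on finitely many rows of the pattern. These rows are right-continuous step functions of $x$ with left limits given by $x-$. By assumption, the space of first coordinates does not change at the jumps. Since the spaces are finite-dimensional, (iii) follows.
\end{proof}

We apply the lemma to the first-order expansion of \eqref{eq:gnu}, namely
\begin{equation}\label{eq:first}
\sum_{k\in I_j}c_k=0,\qquad\sum_{k\in I_j}\bigl(d_k+\varphi(ja-kh)c_k\bigr)=0.
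\end{equation}
This is \eqref{eq:system} with $v_k=(c_k,d_k)$ and unipotent coefficients. Replacing $\varphi$ by $\varphi(y+\cdot)$ transforms the solutions by $d\mapsto e^{\sigma y}d$ if $\sigma\neq0$, and by $d_k\mapsto d_k+2yhk\,c_k$ if $\sigma=0$. The hypothesis of Lemma~\ref{lem:stable} therefore holds, and the space of possible $c$ is translated along with the pattern.

Let $\omega(t)=t$ if $\sigma=0$, and $\omega(t)=e^{\sigma t}$ otherwise. In both cases
\begin{equation}\label{eq:shift}
\sum_k c_k\,\omega(y+y_k)=e^{\sigma y}\sum_kc_k\,\omega(y_k)\qquad\text{whenever }\sum_kc_k=0.
\end{equation}
Since $|\operatorname{Im}\sigma|\le2\pi$ and $h\le1/2$, we also have two non-vanishing statements:
\begin{enumerate}[label=(\Alph*)]
\item $\omega(t)\neq\omega(t')$ if $0<|t-t'|<1$, and also if $|t-t'|=1$ and $\sigma\neq\pm2\pi i$.
\item A non-empty finite sum of terms $e^{\sigma\tau}$ with $\tau\in[0,h)$ is non-zero, because its terms lie in a sector of opening less than $\pi$.
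\end{enumerate}

Suppose that $(c,d)$ satisfies rows $j$ and $j+1$ of \eqref{eq:first}, and that $c$ vanishes on the columns opened and closed by gap $j$. Subtracting the two rows gives
\begin{equation}\label{eq:flux}
d_{\mathrm{opened}}-d_{\mathrm{closed}}+\kappa\sum_{k\in I_j}c_k\,\omega(t_{jk})=0.
\end{equation}
Here a missing column contributes $0$, and the non-zero constant $\kappa$ is $2a$ if $\sigma=0$ and $(e^{\sigma a}-1)e^{-\sigma x}$ otherwise. When \eqref{eq:flux} is summed along a chain, the $d$-terms telescope. This leads to the key lemma.

\begin{lemma}\label{lem:vanish}
Assume that $b\notin\N$ or $\sigma\neq\pm2\pi i$. If $t_{jk}=1$, then $c^-_k=0$ for every solution $(c^-,d^-)\in V(x-)$ of \eqref{eq:first}.
\end{lemma}

\begin{proof}
Let $N=\lfloor b\rfloor\ge2$ and $\tau=1-Nh\in[0,h)$. After a translation we may assume $x=\tau$, so that $t_{0,-N}=1$. Suppose that $c^-_{-N}=1$. Let $(c^+,d^+)\in V(x)$ be the corresponding solution, and put $(u,u')=(c^+-c^-,\,d^+-d^-)$.

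By Lemma~\ref{lem:stable}(ii), the pair $(u,u')$ vanishes for $k<0$, and it vanishes identically unless $0<\tau\le a$. If $\tau>0$, comparing row $0$ of the two patterns gives $u_0=1$. Hence $\tau\le a$.

Put $\tau_j=t_{jj}=\tau-j(h-a)$, and let $m\ge0$ be the largest integer with $\tau_m\ge0$. The pattern of $x$ has
\begin{equation}\label{eq:rows}
I_0=[1-N,0],\qquad I_j=[j-N,j]\quad(1\le j\le m),\qquad I_{m+1}=[m+1-N,m].
\end{equation}
The last formula follows from $\tau\le t_{m+1,m}=\tau_m+a<h$. For $1\le j<m$, gap $j$ closes $j-N$ and opens $j+1$.

All congruences below are modulo $N+1$, and $\varrho\in[0,N]$ denotes the residue of $m$. Suppose that $u_0=1$ and that $u$ satisfies rows $1,\dots,m'$ of \eqref{eq:box}, where $m'\le m$. Then
\begin{equation}\label{eq:u}
u_k=\begin{cases}1,&k\equiv0,\\-1,&k\equiv1,\\0,&\text{otherwise},\end{cases}\qquad0\le k\le m'.
\end{equation}

\emph{Case 1: $\tau_m>0$.} Rows $1,\dots,m+1$ are common to both patterns, so $(u,u')$ satisfies them, and \eqref{eq:u} holds with $m'=m$. If $m=0$, row $1$ contradicts $u_0=1$. If $m\ge1$, rows $m$ and $m+1$ give $u_{m-N}=0$, and therefore $1\le\varrho\le N-1$.

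The gaps $j=\varrho,\varrho+N+1,\dots,m$ form the final part of a chain, and $u$ vanishes on the columns they open and close. We sum \eqref{eq:flux} for $(u,u')$ over these gaps. The $u'$-terms telescope to $-u'_{\varrho-N}=0$. In each of these rows $j$, the only non-zero entries of $u$ are $u_{j-\varrho}=1$ and $u_{j-\varrho+1}=-1$. We obtain
\[
\bigl(\omega(\varrho h)-\omega((\varrho-1)h)\bigr)\sum_je^{\sigma\tau_j}=0,
\]
which contradicts (A) and (B).

\smallskip
In the remaining cases $\tau_m=0$, so the two patterns differ only in rows $0$ and $m$. Irrationality gives $\tau=m(h-a)\neq a$. Thus $\tau<a$ and $I_{-1}=[-N,-1]$. It follows that rows $-1,\dots,m$ of the pattern of $x-$ are the translate of \eqref{eq:rows} by $(-1,-1)$.

\emph{Case 2: $\tau_m=0$ and $\varrho\neq0$.} Now $m\ge1$, and \eqref{eq:u} holds with $m'=m-1$. In the pattern of $x$, a chain begins at gap $0$. Every solution in $V(x)$ therefore has $c_k=0$ for $k\equiv1$, $1\le k\le m$. In the same way, every solution in $V(x-)$ has $c_k=0$ for $k\equiv0$, $0\le k\le m-1$.

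The pair $(u,u')$ satisfies all rows $j>m$. By Lemma~\ref{lem:stable}(i), its restriction to $I_{m+1}$ extends to an element of $V(x)$ and also to an element of $V(x-)$. If $\varrho\le N-1$, this forces $u_{m-\varrho}=0$. If $\varrho=N$, it forces $u_{m+1-N}=0$. Both contradict \eqref{eq:u}.

\emph{Case 3: $\tau_m=0$ and $\varrho=0$.} This includes the case $b=N$, where $m=0$. In the pattern of $x$, the gaps $j=0,N+1,\dots,m$ form a complete chain, on which $c^+$ vanishes. For these $j$ we have $c^+_{j-l}=c^+_{-l}$ for $0\le l<N$. We sum \eqref{eq:flux} over the chain and use \eqref{eq:shift} and (B). Doing the same for the translated chain in the pattern of $x-$, we get
\[
\sum_{l=0}^{N-1}c^+_{-l}\,\omega(lh)=0,\qquad\sum_{l=1}^{N}c^-_{-l}\,\omega(lh)=0.
\]
Recall that $c^+_k=c^-_k$ for $k<0$. Row $0$ for $c^+$ and row $-1$ for $c^-$ then show that $c^+_0=c^-_{-N}=1$. Subtracting the two sums gives $\omega(0)=\omega(Nh)$, which contradicts (A).
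\end{proof}

\begin{proposition}\label{prop:irr}
If $b\notin\N$ or $\sigma\neq\pm2\pi i$, then $(a,b)$ has an anchor.
\end{proposition}

\begin{proof}
Let $x$ be arbitrary, and let $(c^\pm,d^\pm)$ be corresponding solutions of \eqref{eq:first}. By Lemma~\ref{lem:vanish}, the sequence $c^-$ satisfies \eqref{eq:box} for the pattern of $x$ in every row that has no argument equal to $0$. If $k$ were the least index with $c_k^+\neq c_k^-$, the row with $0<t_{jk}\le a$ would give a contradiction. Hence $c^+=c^-$.

By Lemma~\ref{lem:stable}(iii), the space of sequences $c$ is independent of $x$. For each $k$ we can choose $x$ with $t_{0k}=1$, so Lemma~\ref{lem:vanish} shows that this space is zero. By Lemma~\ref{lem:stable}(i), every solution of \eqref{eq:first} on a sufficiently long finite interval $J$ has $c=0$.

Suppose that there is no anchor. Fix a regular $x$ and such a $J$. The matrix of \eqref{eq:gnu} has the form $B_0+\eps_\nu B_1+o(\eps_\nu)$, and by Lemma~\ref{lem:degenerate} it annihilates a unit vector $c^\nu$. Passing to a subsequence, let $c^\nu\to c\neq0$. Then $B_0c=0$ and $B_0(c^\nu/\eps_\nu)\to-B_1c$. The range of $B_0$ is closed, so $B_0d+B_1c=0$ for some $d$. Up to a translation of $\varphi$, this is a solution of \eqref{eq:first} on $J$ with $c\neq0$, a contradiction.
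\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Anchors always exist for $b<2$. Part (i) therefore follows from Proposition~\ref{prop:irr} and Lemma~\ref{lem:anchor}.

For (ii), write $b=N$. Suppose first that $\gamma_l=0$ for all $l\equiv l_0\pmod N$. Then $c_k=e^{2\pi il_0k/N}$ satisfies $A(x)c=0$ for every regular $x$. The truncations of $c$ to long intervals show that $A(x)$ is not bounded below. This argument applies to every $a>0$.

Suppose now that every residue class is met and that there is no anchor. For finite $E\subset\Z^2$, the minors of $[G(y+ja-kh)\chi_E(j,k)]$ form a countable family of entire functions of $y$. Fix a real $y$ at which only the identically vanishing ones are zero. Then $M_{jk}=G(y+ja-kh)$ satisfies the hypothesis of Lemma~\ref{lem:stable}. Since there is no anchor, every finite shape has a non-zero solution space, and so $V(x)\neq0$.

As $1=Nh$, a row with an argument equal to $1$ has all its arguments in $h\Z$, and hence none in $(0,a]$. Lemma~\ref{lem:stable}(ii) and (iii) show that $V(x)$ is independent of $x$. Let $c\in V(x)$. By varying $x$, we can make $I_j$ any interval $I$ of $N$ integers, so
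\[
\sum_{k\in I}c_kG(y+ja-k/N)=0\qquad\text{for all }j\in\Z.
\]
Since $a$ is irrational and $G$ is $1$-periodic, $\sum_{k\in I}c_kG(t-k/N)$ vanishes identically. Its Fourier coefficients are $\gamma_l\sum_{k\in I}c_ke^{-2\pi ilk/N}$, so $c=0$ on $I$. Hence $V(x)=0$, a contradiction. There is thus an anchor, and Lemma~\ref{lem:anchor} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:locfin}}\label{sec:locfin}

By Lemma~\ref{lem:anchor} and compactness, it is enough to prove the following.

\begin{proposition}
If $g$ has type $0$, then every $(a,b)\in\Omega$ has an anchor.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:irr}, we may assume that $ab=p/q$ and $b\ge2$. Suppose that there is no anchor, and fix a regular $x$. The numbers $t_{jk}$ are invariant under $(j,k)\mapsto(j+q,k+p)$.

\emph{Step 1: the limiting solution.} Every chain is either finite or infinite in both directions. Indeed, a half-infinite chain would have infinitely many distinct translates that all contain a column of $I_0$. Finite chains exist, because $q-p$ gaps in each period open nothing. An infinite chain has exactly one column in each $I_j$, so there are finitely many infinite chains, say $S$. Let $P$ be a positive multiple of $p$ such that the shift by $P$ columns fixes each of them.

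By Lemma~\ref{lem:degenerate} and unique continuation, the solution space of \eqref{eq:gnu} for $J=\Z$ is non-zero and finite-dimensional. It contains an eigenvector $c^\nu$ of the shift, so that $c^\nu_{k+P}=z_\nu c^\nu_k$. We normalize $c^\nu$ on $I_0$. Since $g_\nu\to1$, each sequence $(c_k^\nu)_\nu$ is bounded. Along a subsequence, $c^\nu$ converges pointwise to a non-zero solution $c$ of \eqref{eq:box}. In particular $S\ge1$.

Choose $\psi$ with $\psi_k-\psi_{k-1}=c_k$. By \eqref{eq:box} we can define $\Psi_j=\psi_{l_j}=\psi_{r_j}$. Put $R_j=\sum_{k\in I_j}c_kt_{jk}^2$. If gap $j$ opens $k$ and closes $k'$, summation by parts gives
\begin{equation}\label{eq:R}
R_{j+1}-R_j=2ah\sum_{i\in I_j}(\psi_i-\Psi_j)+c_k\,t_{j+1,k}^2-c_{k'}\,t_{j+1,k'}^2,
\end{equation}
and subtracting consecutive rows of \eqref{eq:gnu} gives
\begin{equation}\label{eq:Rnu}
c^\nu_k-c^\nu_{k'}+\eps_\nu(R_{j+1}-R_j)=o(\eps_\nu).
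\end{equation}
Terms belonging to a missing column are omitted. We sum \eqref{eq:Rnu} over the gaps of a finite chain $C$. Since $c$ vanishes on $C$, we obtain the mean value property
\begin{equation}\label{eq:mean}
\sum_{j\in C}\ \sum_{i\in I_j}(\psi_i-\Psi_j)=0.
\end{equation}

\emph{Step 2: $\psi$ is $P$-periodic and attains its mean value $\bar\psi$.} List the columns of the infinite chains as $\dots<k_0<k_1<\cdots$. Give the integers in $[k_m,k_{m+1})$ the colour $m\bmod S$. Each $I_j$ contains exactly $S$ of the $k_m$. Hence $I_j$ contains every colour, and $l_j$ and $r_j$ have the same colour. The sequence $\psi$ is constant on each $[k_m,k_{m+1})$, and $\psi_{l_j}=\psi_{r_j}$ for all $j$. Therefore $\psi$ depends only on the colour. As $j$ runs through one period of an infinite chain, the sets $I_j$ tile an interval of length $P$. By \eqref{eq:box}, $\psi$ is thus $P$-periodic.

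If $j'$ is the successor of $j$, then $l_{j'}=r_j$. The colour of $r_j$ is therefore constant along a chain. Call a colour \emph{marked} if it arises in this way from a finite chain. A column of a finite chain has the colour of that chain. So an unmarked colour is carried only by columns $k_m$, and it occurs exactly once in each $I_j$.

By \eqref{eq:mean}, the value of $\psi$ on a marked colour is a weighted mean of its values on all colours. The weights are positive, and they are equal on the unmarked colours. If all colours were marked, the maximum principle would make $\psi$ constant, contrary to $c\neq0$.

Let $\theta$ be the average of $\psi$ over the unmarked colours. Each marked value is a convex combination of $\theta$, with positive weight, and of marked values. Considering the marked value farthest from $\theta$, we see that all marked values equal $\theta$. The average of $\psi$ over every $I_j$ is then $\theta$, so $\theta=\bar\psi$. Marked colours exist, which completes this step.

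\emph{Step 3: the contradiction.} Let $k$ be a column with $c_k\neq0$. It lies on an infinite chain, and $\Psi_j=\psi_{k-1}$ along this chain. Sum \eqref{eq:Rnu} over one period of the chain and insert \eqref{eq:R}. This shows that $\zeta=\lim(z_\nu-1)/\eps_\nu$ exists and that
\begin{equation}\label{eq:zeta}
\zeta=\Gamma-2ahP\,\frac{\bar\psi-\psi_{k-1}}{\psi_k-\psi_{k-1}},\qquad
\Gamma=\sum_j\bigl(t_{j+1,\mathrm{closed}}^2-t_{j+1,\mathrm{opened}}^2\bigr).
\end{equation}
In each term of $\Gamma$, the two arguments lie in $(1,1+a)$ and $(0,a)$, respectively. Their differences add up to $Ph$. Therefore
\[
Ph<\Gamma<Ph+2ahP.
\]
The periodic sequence $\psi$ is not constant and takes the value $\bar\psi$. So there is a column $k$ with $\psi_{k-1}=\bar\psi\neq\psi_k$, for which \eqref{eq:zeta} gives $\zeta>Ph$. There is also a column $k$ with $\psi_{k-1}\neq\bar\psi=\psi_k$, for which \eqref{eq:zeta} gives $\zeta<Ph$. This is impossible, since $\zeta$ does not depend on $k$.
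\end{proof}

\section{Proof of Theorem~\ref{thm:slits}}\label{sec:slits}

We reduce the theorem to a statement about a sum of two exponentials over a non-archimedean field. The proof of that statement rests on the principle behind Newton polygons and tropical geometry: in a vanishing sum, the largest absolute value is attained at least twice.

\begin{lemma}\label{lem:binomial}
Let $p,q\in\N$ be coprime with $q-p\ge2$, and let $W\ge3q-2$ be an integer. Let $\K$ be a field with a non-archimedean absolute value, and let $\xi\in\K$ satisfy $\log|\xi|=1$. For $(\alpha,\beta)\in\K^2\setminus\{0\}$, put
\[
G_m=\alpha\xi^m-\beta\xi^{-m},\qquad I_j=\{k:0\le pj-qk\le W\}=(l_j,r_j].
\]
Call $z\in\K\setminus\{0\}$ a \emph{multiplier} if the system
\begin{equation}\label{eq:binomial}
\sum_{k\in I_j}G_{pj-qk}\,c_k=0,\qquad j\in\Z,
\end{equation}
has a non-zero solution with $c_{k+p}=zc_k$. Then there is no $z$ such that $z$ and $1/z$ are both multipliers.
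\end{lemma}

\begin{proof}
Suppose that there is such a $z$. Put $m_0=\frac12\log|\beta/\alpha|\in[-\infty,\infty]$. We use the terminology of gaps and successors for the present sets $I_j$.

\emph{Step 1: $p-1<m_0<W-p+1$.} Suppose that $m_0\le p-1$. If $m>W-p$, then $m>2p-2$, and so $|G_m|=|\alpha|e^m>|G_{m'}|$ for $0\le m'<m$. Every column $k$ is the first column of a row with $W-p<pj-qk\le W$. Thus every non-zero $|c_k|$ is smaller than some later $|c_{k'}|$. This is impossible for a multiplier of absolute value at most one, because $|c_k|$ then attains a positive maximum on $k\ge0$. One of $z$ and $1/z$ is such a multiplier. The case $m_0\ge W-p+1$ is symmetric under $m\mapsto W-m$.

\emph{Step 2: a sparse system.} Fix a solution with multiplier $z$, and put
\[
y_j=\xi^{2pj},\qquad x_k=(\beta/\alpha)\,\xi^{2qk},\qquad d_k=\xi^{-qk}c_k,\qquad\mu_j=\sum_{k\in I_j}d_k.
\]
Row $j$ of \eqref{eq:binomial} says that $\sum_{k\in I_j}d_k(Y-x_k)=\mu_j(Y-y_j)$ as polynomials in $Y$. If gap $j$ opens $k$ and closes $k'$, then
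\begin{equation}\label{eq:vertex}
\mu_{j+1}(Y-y_{j+1})-\mu_j(Y-y_j)=d_k(Y-x_k)-d_{k'}(Y-x_{k'}),
\end{equation}
where a missing column contributes $0$. Since $\log|y_j/x_k|=2(pj-qk-m_0)$, Step 1 gives
\[
|x_{k'}|<|y_j|<|y_{j+1}|<|x_k|.
\]

First evaluate \eqref{eq:vertex} at $Y=x_k$, or take leading coefficients if nothing is opened. Then evaluate it at $Y=x_{k'}$, or at $Y=0$ if nothing is closed. Writing $*$ for factors of absolute value one, we get
\begin{equation}\label{eq:inout}
{*}\,\mu_j+{*}\,\mu_{j+1}=d_{k'},\qquad{*}\,y_j\mu_j+{*}\,y_{j+1}\mu_{j+1}=x_kd_k.
\end{equation}
In particular $\mu\neq0$. Eliminating $d$ leaves three kinds of equations:
\begin{align*}
{*}\,y_j\mu_j+{*}\,y_{j+1}\mu_{j+1}+{*}\,x_k\mu_{j'}+{*}\,x_k\mu_{j'+1}&=0&&\text{if gap $j$ opens $k$ and gap $j'$ closes $k$},\\
{*}\,y_j\mu_j+{*}\,y_{j+1}\mu_{j+1}&=0&&\text{if gap $j$ opens nothing},\\
{*}\,\mu_j+{*}\,\mu_{j+1}&=0&&\text{if gap $j$ closes nothing}.
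\end{align*}
We denote the equation of the first kind by $E_k$. The shift $(j,k)\mapsto(j+q,k+p)$ multiplies all terms of an equation by a common factor. Modulo this shift there are $q$ unknowns and $2q-p$ equations.

\emph{Step 3: a weighted graph.} Form the bipartite multigraph whose vertices are the unknowns and the equations modulo the shift. It has one edge for each term, oriented towards the unknown. Each gap $j$ contributes four edges. The first relation in \eqref{eq:inout} gives the edges $\mathsf i_j^0$ and $\mathsf i_j^1$, and the second gives $\mathsf o_j^0$ and $\mathsf o_j^1$. The superscripts $0$ and $1$ refer to $\mu_j$ and $\mu_{j+1}$.

The graph is connected and has $4q$ edges and $3q-p$ vertices. Its real cycle space $\mathcal Z$ therefore has dimension $p+q+1$. It contains the $q+p$ cycles
\[
\mathsf A_j=\mathsf o_j^1-\mathsf o_j^0-\mathsf i_j^1+\mathsf i_j^0,\qquad
\mathsf B_k=\sum_{j:\,r_j=k}(\mathsf o_j^0-\mathsf o_{j-1}^1)-\sum_{j:\,l_j=k}(\mathsf i_j^0-\mathsf i_{j-1}^1).
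\]
Indeed, both sums in $\mathsf B_k$ are paths from $E_{k+1}$ to $E_k$. Every edge occurs in exactly one $\mathsf A_j$ and exactly one $\mathsf B_k$, with opposite signs. Moreover, $\mathsf A_{j-1}$ and $\mathsf A_j$ both share an edge with $\mathsf B_{r_j}$. A linear combination of these cycles thus vanishes exactly when all its coefficients are equal. So they span a subspace $\mathcal Z_0\subset\mathcal Z$ of codimension two.

Put $u_j=\log|\mu_j|$ when $\mu_j\neq0$. Choose real values for the remaining $u_j$ so that $u_{j+q}-u_j$ is independent of $j$. To a term $\lambda\mu_j$ of an equation $E$ we assign the weight
\[
w=\log|\lambda|+u_j-C(E).
\]
Call $E$ \emph{active} if it has a non-zero term. In that case let $C(E)$ be the logarithm of the largest absolute value of its terms. For the other equations, choose $C(E)$ so that $w$ is invariant under the shift.

Extend $w$ linearly to combinations of edges. In $w(\mathsf A_j)$ and $w(\mathsf B_k)$, the numbers $u_j$ and $C(E)$ cancel, and we are left with
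\begin{equation}\label{eq:weights}
w(\mathsf A_j)=\log|y_{j+1}/y_j|=2p,\qquad w(\mathsf B_k)=-\log|x_{k+1}/x_k|=-2q.
\end{equation}

No non-zero element of $\mathcal Z_0$ is supported on edges of weight zero. To see this, write such an element as a combination of the $\mathsf A_j$ and $\mathsf B_k$, and select the cycles with the largest coefficient. Suppose that $n_1$ of the $\mathsf A_j$ and $n_2$ of the $\mathsf B_k$ are selected, so that $0<n_1+n_2<p+q$. The sum of the selected cycles is again supported on edges of weight zero. By \eqref{eq:weights}, $n_1p=n_2q$, which contradicts $\gcd(p,q)=1$. Hence the cycles supported on edges of weight zero form a space of dimension at most two.

Let $Z\subset\Z/q\Z$ be the set where $\mu_j\neq0$, and let $T$ be the number of active equations modulo the shift. Each active equation has at least two edges of weight zero that end in $Z$. These edges carry a cycle space of dimension at least $2T-(T+|Z|)+1$. We conclude that
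\begin{equation}\label{eq:excess}
T\le|Z|+1.
\end{equation}

\emph{Step 4: counting the active equations.} Call gap $j$ active if $(\mu_j,\mu_{j+1})\neq(0,0)$. Let $\kappa$ be the number of $j\in Z$ with $j+1\notin Z$. Then there are $|Z|+\kappa$ active gaps modulo $q$. Let $\kappa'$ be the number of those that have no active successor.

Distinct gaps have their $\mathsf i$-edges in distinct equations. The $\mathsf o$-edges of an active gap lie in a further active equation exactly when the gap has no active successor. Hence $T=|Z|+\kappa+\kappa'$.

If $\kappa=0$, all gaps are active and $\kappa'=q-p\ge2$, contrary to \eqref{eq:excess}. So $\kappa=1$ and $\kappa'=0$. Modulo $q$, the active gaps are then $M\ge2$ consecutive gaps $j_1,\dots,j_2$, with $\mu_{j_1}=\mu_{j_2+1}=0$. The successor map permutes them, so each of them opens a column and closes a column.

Since $r_j=\lfloor pj/q\rfloor$ increases by $M$ across these gaps, we have $Mp>(M-1)q$. It follows that
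\[
M\le2(M-1)\le(q-p)(M-1)<p.
\]
The opened columns and the closed columns form two intervals of length $M<p$ that agree modulo $p$. They are therefore translates of each other by a multiple $sp$ of $p$. So the successors of $j_1$ and $j_2$ are $j_1+sq$ and $j_2+sq$.

Let $k_1$ and $k_2$ be the columns opened by $j_1$ and $j_2$. Each of the equations $E_{k_1}$ and $E_{k_2}$ has exactly two non-zero terms, which gives
\[
|y_{j_1+1}/x_{k_1}|=|\mu_{j_1+1+sq}/\mu_{j_1+1}|=|\mu_{j_2+sq}/\mu_{j_2}|=|y_{j_2}/x_{k_2}|.
\]
Thus $p(j_1+1)-qk_1=pj_2-qk_2$. The left-hand side is non-negative and the right-hand side is negative. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slits}]
Suppose that $\cG(S_n,a,b)$ is not a frame. The window is continuous, so the Zibulski--Zeevi criterion \cite{ZZ} provides $x\in\R$, a number $z$ on the unit circle, and a non-zero sequence $c$ with
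\[
A(x)c=0,\qquad c_{k+p}=zc_k.
\]

Let first $b<3$. Choose $k$ with $|c_k|$ maximal, and choose $j$ such that $y=t_{jk}-\frac12$ satisfies $|y|\le a/2$. Row $j$ has the entry $\cos^n(\pi y)>0$ in column $k$. Its only other possible non-zero entries are $\cos^n(\pi(y\pm h))$, and each of them is smaller. If both occur, then $1/3<h<1/2$ and
\[
\cos\pi(y-h)+\cos\pi(y+h)=2\cos(\pi h)\cos(\pi y)<\cos(\pi y).
\]
In every case the entry in column $k$ exceeds the sum of the others, which contradicts $A(x)c=0$.

Now let $b\ge3$, and put $\delta=a/p=h/q$. After a translation of indices we may assume $0<x\le\delta$. The entry $S_n(t_{jk})$ is non-zero exactly when $0\le pj-qk\le W$, where $W$ is an integer with $W\ge qb-2\ge3q-2$. Up to a common factor, it then equals
\[
(u_1v^m-u_2v^{-m})^n,\qquad m=pj-qk,\quad v=e^{\pi i\delta},\quad u_1=e^{\pi ix},\quad u_2=e^{-\pi ix}.
\]
The number $v$ is transcendental. Since $S_n$ is real, complex conjugation shows that both $z$ and $1/z$ are multipliers of this system.

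Let $\ell$ be a prime of which $n$ is a power; if $n=1$, any prime will do. Extend the $\ell$-adic absolute value to $\Q(v)$ by the Gauss norm, and then to an absolute value $|\cdot|_\ell$ on $\C$. Let $\K$ be the residue field. It has characteristic $\ell$, and the residue of $v$ is transcendental over $\mathbb F_\ell$.

Rescale $(u_1,u_2)$ so that $\max(|u_1|_\ell,|u_2|_\ell)=1$. The entries then have absolute value at most one. By the Frobenius identity, their residues are
\[
\alpha\xi^m-\beta\xi^{-m},\qquad(\alpha,\beta)\neq(0,0),
\]
where $\xi$ is the residue of $v^n$. At most one of these residues vanishes. Hence all entries with $0\le m<p$, or all entries with $W-p<m\le W$, have absolute value one.

In the first case, solving rows for their last column shows that every solution is $|\cdot|_\ell$-bounded as $k\to+\infty$. In the second case, every solution is bounded as $k\to-\infty$. Applying this to the multipliers $z$ and $1/z$ gives $|z|_\ell=1$.

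We may therefore normalize both solutions by $\max_k|c_k|_\ell=1$ and pass to residues. The residues of $z$ and $1/z$ are then multipliers of \eqref{eq:binomial} over $\K$. Since $\xi$ is transcendental over $\mathbb F_\ell$, the field $\K$ carries a non-archimedean absolute value with $\log|\xi|=1$. This contradicts Lemma~\ref{lem:binomial}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hann}]
The condition $a<1$ is necessary because $S_n$ is continuous and supported on $[0,1]$. The condition $ab<1$ is necessary by the density theorem and the Balian--Low theorem \cite{GrBook}. The trigonometric polynomial $e^{\pi int}\sin^n(\pi t)$ has exactly the frequencies $0,1,\dots,n$. By the proof of Theorem~\ref{thm:irr}(ii), the lines $b=n+2,n+3,\dots$ lie outside $\cF(S_n)$. Sufficiency follows from Theorem~\ref{thm:irr} for irrational $ab$, and from Theorem~\ref{thm:slits} for rational $ab$.
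\end{proof}

\begin{remark}
Lemma~\ref{lem:binomial} is false for $q-p=1$. The window $\sin(2\pi t)\chi_{[0,1]}(t)$ leads to a system of the form \eqref{eq:binomial}. It is odd about $t=1/2$, so by a theorem of Lyubarskii and Nes \cite{LyuNes} it gives no frame anywhere on the hyperbolas $ab=p/(p+1)$. We do not know whether the Hann window has slits on these hyperbolas, and we have not determined which points of $D$ are obstructions.
\end{remark}

Our results do not determine the frame sets of the B-splines $N_n$, $n\ge2$, and the proofs indicate where the two problems differ. A tapered box has a single analytic piece, which degenerates to the box. The $n$ polynomial pieces of $N_n$ degenerate to the step function $N_n^{(n-1)}$, and up to $n+1$ matrix entries can change at the same value of $x$. In the other direction, Theorem~\ref{thm:slits} shows that compact support and the partition of unity property do not suffice to extend every point obstruction to a slit. This supports the explanation in \cite{LemvigSlits}, which attributes the slits to the partial partition of unity that B-splines retain under small dilations.

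\end{document}
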